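\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Two Interacting Electrons in a Disordered Wire: The Pair
Localization Length and a Proof of Its Enhancement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two electrons in a wire of random--matrix slices with $l$
orbitals each and hopping $v=l^{-\alpha}$, $0<\alpha<1$. The interaction
acts within a slice. It is the sum of an arbitrary bounded part and a
Lorentzian random part of arbitrarily small fixed strength. In the full
two--electron Hilbert space we prove that the pair is transmitted
without loss over $l^{2-o(1)}v^2$ slices, whereas one electron is
localized on about $\max(1,lv^2)$ slices. In the restricted space of
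Richert and Weidenm\"uller we determine the two--point function and the
localization length for $l\to\infty$, including the prefactor. Their
product of level densities is replaced by an expression involving a
harmonic mean. The product is recovered for strong random interaction,
but can otherwise be wrong by an arbitrarily large factor.

PACS numbers: 72.15.Rn, 71.30.+h
\end{abstract}

\section{Introduction}
\label{int}

Two interacting particles in a random potential are believed to travel
further than either would alone. Dorokhov~\cite{dor} predicted this for
a bound pair. Shepelyansky~\cite{she} and Imry~\cite{imr} argued that a
short--range interaction produces a pair localization length
proportional to the square of the one--particle length $\zeta_1$. Sigma
models for the effect were derived from effective random
Hamiltonians~\cite{fmp}, and numerical studies have differed on its
size~\cite{num}. Rigorous work on interacting particles has concentrated
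on showing that localization persists~\cite{rig}. We know of no
published proof of the enhancement for a Hamiltonian with short--range
interaction.

Richert and Weidenm\"uller~\cite{rw} considered a wire of
random--matrix slices with $l$ orbitals each and weak hopping $v$. They
kept the electrons in the same or in adjacent slices, and obtained
\begin{equation}
\frac{\zeta(w)}{\zeta(0)}=
\frac{\langle\rho_0(E)\rho_1(E)\rangle}{\langle\rho_1(E)^2\rangle}\ .
\label{rw}
\end{equation}
Here $w$ is the interaction, and $\rho_0$ and $\rho_1$ are the level
densities of two electrons in one slice and in adjacent slices. The last
step towards Eq.~(\ref{rw}) is heuristic, as they point out. Their work
also leaves open what happens in the full Hilbert space, and how $\zeta$
compares with $\zeta_1$. The one--electron problem has since been
settled. Completing Refs.~\cite{psss,tyy}, Yin~\cite{yin} proved that
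bulk eigenvectors on a long ring of such slices carry half their weight
on
\begin{equation}
\zeta_1=l^{o(1)}\max(1,lv^2)
\label{one}
\end{equation}
slices.

In this paper we treat the two--electron problem rigorously. We add to
$w$ an arbitrarily weak random part which varies from slice to slice. In
the full Hilbert space we show that the pair is not localized on fewer
than $l^{2-o(1)}v^2$ slices, Eq.~(\ref{res1}). This exceeds $\zeta_1^2$
by a power of $l$. In the restricted space we find the limiting
distribution of the two--point function. Its average decays on the
length
\begin{equation}
\zeta=4\sigma\ ,\qquad
\sigma=4\pi^2l^2v^2\int{\rm d}\varepsilon\,
\rho(\varepsilon)\rho(E-\varepsilon)\,
\frac{\nu(\varepsilon)\,\nu(E-\varepsilon)}
{\nu(\varepsilon)+\nu(E-\varepsilon)}\ .
\label{main}
\end{equation}
Here $\rho$ is the semicircle law, and $\nu(\varepsilon)$ is the level
density of the interacting pair when one electron occupies an orbital of
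energy $\varepsilon$; see Eq.~(\ref{z}). Eq.~(\ref{main}) replaces
Eq.~(\ref{rw}).

We do not use supersymmetry. Averaging over Lorentzian disorder amounts
to absorption, as is known from Lloyd's model and its matrix
version~\cite{llo}. Removing the absorbers one at a time therefore turns
the Green's function into a martingale. Related martingales have been
used for the $H^{2|2}$ model and for scalar Cauchy
potentials~\cite{sab}. Our main task is to control the variance of the
martingale for two electrons at a real energy. This is done in
Sections~\ref{low} and \ref{exa}.

\section{Model}
\label{mod}

The slices are labelled $a=0,\dots,K-1$, and $H=H_0+H_1+H_2$. The
one--body terms are those of Ref.~\cite{rw}, with unit disorder
strength,
\[
H_0=\sum_{aij}(h_a)_{ij}\,\alpha^\dagger_{ai}\alpha_{aj}\ ,\qquad
H_1=v\sum_{ai}(\alpha^\dagger_{ai}\alpha_{a+1\,i}+{\rm h.c.})\ .
\]
The $h_a$ are independent $l\times l$ GUE matrices with
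$\E|(h_a)_{ij}|^2=1/l$. Their limiting level density is
$\rho(\varepsilon)=(2\pi)^{-1}\sqrt{(4-\varepsilon^2)_+}$.

The states with electrons in slices $a\le b$ form the box $(ab)$. A
\emph{pair box} $(aa)$ is a copy of $\C^l\wedge\C^l$, of dimension
$N=l(l-1)/2$. Its projector is $P_a$, and $P_{\ge n}=\sum_{a\ge n}P_a$
etc. A \emph{split box}, $a<b$, is a copy of $\C^l\otimes\C^l$. Between
adjacent split boxes $H_1$ is $v$ times the identity. From a split box
to an adjacent pair box it is $vJ$, where $J(x\otimes y)=x\wedge y$. We
have $J^\dagger J=1-F$, where $F$ exchanges the two factors. The
\emph{full space} contains all boxes. The \emph{restricted space} of
Ref.~\cite{rw} contains those with $b\le a+1$.

The interaction $H_2$ vanishes in the split boxes. In the box $(aa)$ it
equals
\begin{equation}
w+uX_a\ ,\qquad X_a=i(1+V_a)(1-V_a)^{-1}\ .
\label{inter}
\end{equation}
Here $w$ is any fixed Hermitean matrix, and the $V_a$ are independent
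Haar--distributed unitary $N\times N$ matrices. Thus $uX_a$ belongs to
the Lorentzian ensemble~\cite{llo}, whose level density has half--width
$u$. We fix $u>0$, an energy $|E|<4$, a bound on $\|w\|$, and exponents
$0<\alpha<1$ and $A$. We let $l\to\infty$ with
\[
v=l^{-\alpha}\ ,\qquad K\le l^A\ ,\qquad g:=l^2v^2=l^{2-2\alpha}\ .
\]

For a Hermitean $l\times l$ matrix $h$ we define on $\C^l\wedge\C^l$
\[
Z[h]=(h\otimes1+1\otimes h+w-E-iu)^{-1}\ ,\qquad Z_a=Z[h_a]\ .
\]
Let $\phi$ be a uniformly random unit vector and $n_\phi$ the projector
onto $\phi\wedge\C^l$. Let
$h_{\phi,\varepsilon}=\varepsilon\phi\phi^\dagger
+(1-\phi\phi^\dagger)h(1-\phi\phi^\dagger)$, with $h$ an independent GUE
matrix. We put
\begin{equation}
z(\varepsilon)=l^{-1}\,\E\tr\big(n_\phi Z[h_{\phi,\varepsilon}]\big)\ ,
\qquad \nu(\varepsilon)=\pi^{-1}\im z(\varepsilon)\ .
\label{z}
\end{equation}
Uniformly in $l$, the function $z$ is bounded and Lipschitz. Since
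$\im Z=uZ^\dagger Z$, the density $\nu$ is bounded away from zero on
compact sets. Hence $\sigma$ in Eq.~(\ref{main}) is of order $g$.

At a real energy the Green's function of a closed wire has infinite mean
square, so we attach a contact. Let $H^{(n)}$ be $H$ with $X_a$ replaced
by $-i$ for all $a\ge n$, where $n\le K-1$. We call these pair boxes
\emph{open} and the other pair boxes \emph{closed}. The resolvent
$G_n=(H^{(n)}-E)^{-1}$ exists almost surely, because a common scalar
shift of the $h_a$ shifts the spectrum. It obeys
\begin{equation}
\im G_n=uG_n^\dagger P_{\ge n}G_n=uG_nP_{\ge n}G_n^\dagger\ .
\label{ward}
\end{equation}
We fix any unit vector $\mu$ in the box $(00)$ and define
\begin{equation}
M_n=\langle\mu|G_n|\mu\rangle\ ,\quad
I_n=\im M_n=u\|P_{\ge n}G_n\mu\|^2\ ,\quad
C(n)=\frac{4I_0I_n}{|M_n-M_0^*|^2}\ .
\label{obs}
\end{equation}
Thus $I_n$ is the two--point function, summed over the final states in
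the contact. The number $C(n)\in[0,1]$ is the probability that a pair
reaches the contact from an ideal lead attached to $\mu$, that is, a
lead with self--energy $-|\mu\rangle\langle\mu|/M_0^*$. As in
Ref.~\cite{rw}, the localization length is read off from the decay of
the average, $\E\,C(n)\sim e^{-n/\zeta}$.

We write $s_j(\cdot)$ for singular values in decreasing order, and
$\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt
norms. The sign $\lesssim$ hides a constant. An event holds with
overwhelming probability (w.o.p.) if it fails with probability smaller
than any power of $1/l$. We write $X\prec Y$ if $X\le l^\kappa Y$
w.o.p.\ for every $\kappa>0$. All estimates are uniform in the labels,
so they hold simultaneously along the wire.

\section{Moving the Contact. Recursion Relation}
\label{rec}

By Eq.~(\ref{ward}), the scattering matrix
$S_n=1+2iuP_{\ge n}G_nP_{\ge n}$ is unitary on the open boxes. Its block
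$r_n=P_nS_nP_n$ is a contraction. We define the transport coefficient
\begin{equation}
T_n=\tr(1-r_n^\dagger r_n)=4u^2\|P_{>n}G_nP_n\|_2^2\ ,\qquad n\le K-2\ .
\label{T}
\end{equation}
We have $H^{(n+1)}-H^{(n)}=2iu(1-V_n)^{-1}P_n$. The resolvent identity
therefore gives
\begin{equation}
G_{n+1}=G_n+2iu\,G_nP_n(V_n-r_n)^{-1}P_nG_n\ .
\label{step}
\end{equation}
Put $x_n=\sqrt{u/I_n}\,P_nG_n\mu$ and
$y_n=\sqrt{u/I_n}\,P_nG_n^\dagger\mu$. Both vectors have norm at most
one, by Eq.~(\ref{ward}). Then
\begin{equation}
M_{n+1}=M_n+2iI_n\Theta_n\ ,\qquad
\Theta_n=\langle y_n|(V_n-r_n)^{-1}|x_n\rangle\ .
\label{mart}
\end{equation}
The matrix $V_n$ is independent of $r_n$, $x_n$ and $y_n$. Let $\E_n$
denote the average over $V_n$ alone. In Appendix~1 we show that for
large $T_n$ and each integer $p\ge1$,
\begin{equation}
\E_n\Theta_n=\E_n\Theta_n^2=0\ ,\qquad
\E_n|\Theta_n|^{2p}=\big(p!+o(1)\big)
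\left(\frac{\|x_n\|^2\|y_n\|^2}{T_n}\right)^p\ .
\label{mom}
\end{equation}
The error tends to zero as $T_n\to\infty$, uniformly over all
dimensions, contractions and vectors. It remains to estimate $T_n$.

\section{Level Counting. Lower Bound on the Transport Coefficient}
\label{low}

We show for both Hilbert spaces that, for every $\kappa>0$,
\begin{equation}
T_n\ge l^{-\kappa}g\qquad\text{w.o.p.}
\label{lower}
\end{equation}
The wire may have arbitrarily sharp resonances at the energy $E$, so the
Born series in $H_1$ need not converge. We shall see that resonances
change $P_{n+1}G_nP_n$ only by a matrix of rank about $g$. Such a matrix
cannot cancel the lowest Born term.

We use the following standard facts~\cite{rmt}. The mean level density
of $h_a$ converges uniformly to $\rho$. The ordered eigenvalues
$\varepsilon^a_i$ differ from the quantiles of $\rho$ by
$\prec l^{-2/3}$; in particular $\|h_a\|\le3$ w.o.p. The eigenvectors of
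$h_a$, or of a Haar matrix, are Haar distributed and independent of the
eigenvalues. A uniform unit vector $\xi\in\C^m$ obeys
$\|Y\xi\|^2\prec\|Y\|_2^2/m$ for fixed $Y$. Finally, both kinds of
spectra are determinantal with a projection kernel. For a linear
statistic $\Phi=\sum_kf(\varepsilon_k)$, the inequality
$\det(1+Y)\le e^{\tr Y}$ bounds $\E e^{t\Phi}$ by its value for a
Poisson process. For $0\le f\le f_{\max}$ this gives
\begin{equation}
|\Phi-\E\Phi|\prec(f_{\max}\,\E\Phi)^{1/2}+f_{\max}\ .
\label{bern}
\end{equation}
In particular, every interval of length $\Delta$ contains
$\prec1+l\Delta$ eigenvalues of $h_a$.

In a split box $(ab)$ we use the product eigenbasis. There $H_0-E$ is
the diagonal matrix $\delta_{ik}=\varepsilon^a_i+\varepsilon^b_k-E$. We
apply Eq.~(\ref{bern}) to $h_b$ at fixed $h_a$. For $\Delta\ge v^2$ it
shows that the number of states with $|\delta|\le\Delta$ is
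$\prec l^2\Delta$. If also $\Delta\to0$, the number with
$\Delta\le\delta\le2\Delta$ is w.o.p.\ $l^2\Delta(\rho_1+o(1))$, where
$\rho_1=\int\rho(\varepsilon)\rho(E-\varepsilon){\rm d}\varepsilon>0$.
We introduce the weight $D=(|\delta|+v^2)^{-1/2}$. Summation over dyadic
values of $\Delta$ yields
\begin{equation}
\tr D^2\prec l^2\ ,\quad v^4\tr D^4\prec g\ ,\quad
\max_i\sum_kD_{ik}^2+\max_k\sum_iD_{ik}^2\prec l+v^{-2}\ .
\label{count}
\end{equation}

Let ${\cal G}=(H^{(n)}-H_1-E)^{-1}$, which is diagonal in the boxes. In
each box we write
\begin{equation}
{\cal G}=D\,\Xi\,D^\dagger+(\text{a matrix of rank}\prec g)\ ,\qquad
\|\Xi\|\lesssim1\ .
\label{dec}
\end{equation}
In a split box the second term is the part with $|\delta|\le v^2$. In an
open box we take $D=1$ and $\Xi=Z_a$. In a closed box we apply
Eq.~(\ref{step}) to the isolated box. There $r=1+2iuZ_a$ is unitary and
$Z_a=Z_a^\dagger r$, so that
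\[
{\cal G}=Z_a^\dagger\big[rZ_a^{-1}+2iu(V'-1)^{-1}\big]Z_a\ ,\qquad
V'=V_ar^\dagger\ .
\]
The matrix $V'$ is Haar distributed and independent of all $h$'s. We
take $D=Z_a^\dagger d$ with $d=(|V'-1|+v^2)^{-1/2}$, and split off the
eigenvalues with $|V'-1|\le v^2$. By Eq.~(\ref{bern}) their number is
$\prec g$, and $\tr d^2\prec N$.

Next we claim that the block of $D^\dagger H_1D$ between any two
adjacent boxes obeys
\begin{equation}
\sum_{\rm entries}\min(1,|\text{entry}|^2)\prec g\ .
\label{hop}
\end{equation}
If one box is open, this follows from $v^2\|JD\|_2^2\prec g$. If one box
is closed, the randomness of the eigenvectors of $V'$ gives
\[
v^2\|dZ_aJD\|_2^2\prec v^2N^{-1}\,\tr d^2\;\|Z_aJD\|_2^2\prec g\ .
\]
Between two split boxes one electron keeps its orbital $i$, and the
other hops from $k$ to an orbital $k'$ of a third slice. If
$|\delta_{ik}|+v^2$ and $|\delta_{ik'}|+v^2$ have dyadic sizes $\Delta$
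and $\Delta'$, the squared entry is $\prec v^2/(l\Delta\Delta')$. By
Eq.~(\ref{bern}) for the third slice, the number of such triples
$(i,k,k')$ is
\[
\prec l^3\Delta\Delta'+(1+l\Delta)(1+l\Delta')\ .
\]
Since $\Delta,\Delta'\ge v^2$, they contribute $\prec g+1+lv^2$. This
proves Eq.~(\ref{hop}).

Now fix $\kappa<\alpha/4$. From each block we remove first the entries
larger than one, and then the singular values larger than $l^{-\kappa}$.
By Eq.~(\ref{hop}) we obtain, block by block,
\begin{equation}
D^\dagger H_1D={\cal V}+(\text{a matrix of rank}\prec l^{2\kappa}g)\ ,
\qquad\|{\cal V}\|\lesssim l^{-\kappa}\ .
\label{small}
\end{equation}

We also need a crude bound on $G_n$. The variable
$(Kl)^{-1}\sum_a\tr h_a$ is Gaussian with variance $1/(Kl^2)$. It is
independent of the remaining degrees of freedom and acts as a shift of
$E$. The integral of $\im\tr G_n$ over $E$ is at most $\pi$ times the
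dimension. Hence $u\,\E\|G_nP_n\|_2^2\le\E\im\tr G_n$ is bounded by a
power of $l$.

We insert Eqs.~(\ref{dec}) and (\ref{small}) into the finite expansion
\[
P_{n+1}G_nP_n=\sum_{k<p}P_{n+1}(-{\cal G}H_1)^k{\cal G}P_n
+P_{n+1}(-{\cal G}H_1)^pG_nP_n\ .
\]
Only boxes within $p$ steps of $P_{n+1}$ enter the factors ${\cal G}$.
For fixed $p$, all terms containing a low--rank factor therefore have
total rank $\prec l^{2\kappa}g$. What is left of the remainder has norm
$\lesssim l^{-(p-1)\kappa}\|G_nP_n\|$. For large $p$ this is below
$l^{-10}$, except with probability below any prescribed power of $1/l$.
The terms $k=0,1$ vanish. What is left of the terms $k\ge3$ has the form
$v^2D\,\Xi'D$ between bounded factors, with
$\|\Xi'\|\lesssim l^{-\kappa}$ and with $D$ in adjacent split boxes.
Since $s_j(D)^2\le\tr D^2/j$, the singular values of these terms obey
\begin{equation}
s_j\prec l^{-\kappa}g/j\ .
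\label{high}
\end{equation}
What is left of the term $k=2$ is
$v^2Z_{n+1}J\tilde{\cal G}J^\dagger Z_n$, where
$\tilde{\cal G}=D\,\Xi D$ in the box $(n\,n{+}1)$.

To bound this term from below, put $\Delta=l^{4\kappa}v^2$ and let $\Pi$
project onto $\Delta\le\delta\le2\Delta$. Its rank $m$ is of order
$l^2\Delta=l^{4\kappa}g$. We have
\[
\Pi J^\dagger(J\tilde{\cal G}J^\dagger)J\Pi
=\Pi\tilde{\cal G}-\Pi F\Pi\tilde{\cal G}-\tilde{\cal G}\Pi F\Pi
+\Pi F\tilde{\cal G}F\Pi\ .
\]
The first term has $m$ singular values of size at least $1/(2\Delta)$.
Each entry of $F$ is a product of two overlaps between eigenvectors of
different slices, and is thus $\prec1/l$. The second and third terms
therefore have trace norm
$\prec m^{3/2}/(l\Delta)\lesssim m\Delta^{-1/2}$. The last has trace
norm $\lesssim\|DF\Pi\|_2^2\prec m$. So these three terms together have
$s_{m/2}\prec\Delta^{-1/2}$, which is negligible against $1/\Delta$. The
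inverses of $Z_n$ and $Z_{n+1}$ are bounded. It follows that the term
$k=2$ has $s_{m/2}\gtrsim v^2/\Delta=l^{-4\kappa}$.

The low--rank terms have rank less than $m/8$, and Eq.~(\ref{high})
gives $s_{m/8}\prec l^{-5\kappa}$. Weyl's inequality now yields
$s_{m/4}(P_{n+1}G_nP_n)\gtrsim l^{-4\kappa}$. Hence
$T_n\gtrsim ml^{-8\kappa}\gtrsim l^{-4\kappa}g$. As $\kappa$ is
arbitrarily small, this proves Eq.~(\ref{lower}).

\section{The Transport Coefficient in the Restricted Space}
\label{exa}

In the restricted space we can evaluate the variance in Eq.~(\ref{mom})
asymptotically. We begin with $G_0$, for which all pair boxes are open.
Let $Z=\oplus_aZ_a$, and let $v{\cal J}$ be the part of $H_1$ leading
from split boxes to pair boxes. Eliminating the pair boxes gives
\begin{equation}
P_{\ge0}G_0P_{\ge0}=Z+v^2Z{\cal J}{\cal R}{\cal J}^\dagger Z\ ,\qquad
{\cal R}=(\delta-v^2{\cal J}^\dagger Z{\cal J})^{-1}\ .
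\label{elim}
\end{equation}
Put $Y_a=J^\dagger Z_aJ$. The matrix ${\cal J}^\dagger Z{\cal J}$ is
block tridiagonal. Its block in the box $(a\,a{+}1)$ is $Y_a+Y_{a+1}$,
and the blocks connecting this box to the preceding one are $Y_a$. In
that box let $D_a$ be the weight, and let $z^-$ and $z^+$ be diagonal
with entries $z(\varepsilon^a_i)$ and $z(\varepsilon^{a+1}_k)$.
Appendix~2 shows that
\begin{multline}
v^2\big(\|D_a(Y_a-z^-)D_a\|+\|D_a(Y_{a+1}-z^+)D_a\|\\
+\|D_{a-1}Y_aD_a\|+\|D_aY_aD_{a-1}\|\big)\prec v+l^{-1/2}\ .
\label{self}
\end{multline}
We put $\eta=l^{-\gamma}$ with $\gamma=\frac12\min(\alpha,\frac12)$.

Because $\im z$ is bounded below,
${\cal R}_0=(\delta-v^2z^--v^2z^+)^{-1}$ has the form $D\,\Xi_0D$ with
$\Xi_0$ diagonal and bounded. Thus
\begin{equation}
{\cal R}=D\,\Xi_0\sum_{k\ge0}({\cal E}\Xi_0)^kD\ ,\qquad
{\cal E}=v^2D({\cal J}^\dagger Z{\cal J}-z^--z^+)D\ .
\label{neu}
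\end{equation}
Here ${\cal E}$ is block tridiagonal, and $\|{\cal E}\Xi_0\|\le\eta$
w.o.p.\ by Eq.~(\ref{self}). For any block $\Xi'$ we have
$\|v^2D\,\Xi'D\|\le\|\Xi'\|$. By Eq.~(\ref{count}) we also have
$\|v^2D\,\Xi'D\|_2\prec\sqrt g\,\|\Xi'\|$.

The same expansion holds for the resolvent $G^>$ of the boxes to the
right of $(aa)$; one only omits $Y_a$ and $z^-$ in the first box. For
$n\le a<b$ we have $P_bG_nP_a=-P_bG^>H_1P_aG_nP_a$ and
$\|P_aG_nP_a\|\le1/u$. Therefore, w.o.p.,
\begin{equation}
\|P_bG_nP_a\|\lesssim\eta^{b-a-1}\ ,\qquad
\|P_bG_nP_a\|_2\prec\sqrt g\,\eta^{b-a-1}\ ,
\label{decay}
\end{equation}
and likewise for $G_n^\dagger$.

For $n=0$ and $b=a+1$ we keep the term $k=0$ of Eq.~(\ref{neu}). Using
$uZ^\dagger Z=\im Z$, we find that $\|P_{a+1}S_0P_a\|_2^2$ equals
\[
4\tr\big[\Xi_0^\dagger\,(v^2D_a\im Y_{a+1}D_a)\,\Xi_0\,
(v^2D_a\im Y_aD_a)\big]
\]
up to an error $\prec\eta g$. Each round bracket has trace norm
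$\prec g$. By Eq.~(\ref{self}) we may thus replace $Y_a$ and $Y_{a+1}$
by $z^-$ and $z^+$, with an error of the same size. The result is a sum
of Breit--Wigner terms,
\[
\sum_{ik}\frac{4\pi^2v^4\,\nu(\varepsilon^a_i)\,\nu(\varepsilon^{a+1}_k)}
{|\delta_{ik}-v^2z(\varepsilon^a_i)-v^2z(\varepsilon^{a+1}_k)|^2}\ .
\]
At fixed $h_a$ this is a linear statistic of the eigenvalues of
$h_{a+1}$ in $[-3,3]$, with $f_{\max}\prec1+lv^2$. By Eq.~(\ref{bern})
its fluctuation is $o(g)$ w.o.p. In its mean we substitute
$\delta=v^2s$. The integrand is dominated by a multiple of
$(1+s^2)^{-1}$, and $z$ is Lipschitz. Hence the orbital
$\varepsilon=\varepsilon^a_i$ contributes
\[
4\pi^2lv^2\left[\rho(E-\varepsilon)\,
\frac{\nu(\varepsilon)\nu(E-\varepsilon)}
{\nu(\varepsilon)+\nu(E-\varepsilon)}+o(1)\right]\ ,
\]
uniformly in $i$. The sum over $i$ is $\sigma(1+o(1))$. With
Eq.~(\ref{decay}) we conclude that, w.o.p.,
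\begin{equation}
\|P_{>n}S_0P_n\|_2^2=\sigma(1+o(1))\ ,\qquad
\|P_{>n}S_0P_{<n}\|_2^2\prec g\eta^2\ .
\label{open}
\end{equation}

We now close the boxes $a<n$. If $V_a$ is replaced by $V_a/\omega$,
Eq.~(\ref{step}) shows that $S_{a+1}$ is rational in $\omega$, regular
in the unit disk, and unitary on its boundary. Its average over the
phase of $V_a$ is therefore its value at $\omega=0$. By iteration, the
average $\E_V$ over all $V_a$ gives $\E_VS_n=P_{\ge n}S_0P_{\ge n}$.
Both $S_n$ and $S_0$ are unitary, so
$\|P_{>n}S_n\|_2=\|P_{>n}S_0\|_2$. Hence
\[
\E_V\|P_{>n}(S_n-\E_VS_n)\|_2^2=\|P_{>n}S_0P_{<n}\|_2^2\prec g\eta^2\ .
\]
Markov's inequality and Eq.~(\ref{open}) give, uniformly in $n$,
\begin{equation}
T_n=\sigma(1+o(1))\qquad\text{with probability at least }
1-l^{-\gamma/2}\ .
\label{Tas}
\end{equation}

Finally we determine the norms of $x_n$ and $y_n$. Let
$f_n(b)=\sqrt{u/I_n}\,\|P_bG_n\mu\|$, so that
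$\sum_{b\ge n}f_n(b)^2=1$. Eq.~(\ref{mom}), applied to each row of a
matrix $Y$ independent of $V_n$, gives
$\|Y(V_n-r_n)^{-1}x_n\|\prec\|Y\|_2/\sqrt{T_n}$. It also shows that
$I_{n+1}/I_n=1+2\re\Theta_n$ is w.o.p.\ close to one. From
Eqs.~(\ref{step}), (\ref{lower}) and (\ref{decay}) we obtain, w.o.p.,
\[
f_{n+1}(b)\le2\big[f_n(b)+\eta^{(b-n-1)/2}\big]\quad(b\ge n+2)\ ,
\qquad f_0(b)\lesssim\eta^{b-1}\ .
\]
By induction, $f_n(b)\le4\eta^{(b-n)/2}$ for $b>n\ge1$. The same
argument applies to $G_n^\dagger$. Thus, w.o.p.,
\begin{equation}
\|x_n\|^2=1-O(\eta)\ ,\qquad\|y_n\|^2=1-O(\eta)\qquad(n\ge1)\ .
\label{norms}
\end{equation}

\section{Localization Properties}
\label{loc}

Fix a small $\kappa>0$. We stop the recursion~(\ref{mart}) at the first
step at which Eq.~(\ref{lower}) fails or, in the restricted space, at
which Eq.~(\ref{norms}) fails. From that step on we put $\Theta_n=0$.
The decision at step $n$ does not involve $V_n$, and w.o.p.\ the
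recursion is never stopped. The variable $m_n=(M_n-M_0)/I_0$ obeys
\begin{equation}
m_{n+1}=m_n+2i(1+\im m_n)\Theta_n\ ,\qquad
1-C(n)=\left|\frac{m_n}{m_n+2i}\right|^2\le|m_n|^2\ .
\label{mrec}
\end{equation}
By Eqs.~(\ref{mom}) and (\ref{lower}), each step multiplies
$1+\E|m_n|^2$ by at most $1+O(l^\kappa/g)$. Hence
$\E|m_n|^2\lesssim l^\kappa n/g$ for $n\le l^{-\kappa}g$. Since
$0\le C(n)\le1$ and $\kappa$ is arbitrary, we have our first result.

\medskip\noindent\textbf{Result I.} \emph{For the model of
Section~\ref{mod}, in the full as well as in the restricted space, for
every $\kappa>0$ and all large $l$,}
\begin{equation}
\E\,C(n)\ge1-\frac{l^\kappa\,n}{l^2v^2}\ ,\qquad 0\le n\le K-1\ .
\label{res1}
\end{equation}
\emph{In particular, $C(n)$ and $I_n/I_0$ tend to one in probability if
$n\le l^{2-\kappa}v^2$.}
\medskip

We turn to the restricted space, and choose
$\kappa<\frac14\min(\gamma,1-\alpha)$. On the exceptional event of
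Eq.~(\ref{Tas}) we still have $\sigma/T_n\lesssim l^\kappa$ before
stopping. Eqs.~(\ref{mom}), (\ref{Tas}) and (\ref{norms}) therefore give
\begin{equation}
\sup_{n\ge1}\,\E\,\big|\,\sigma\,\E_n|\Theta_n|^2-1\big|\to0\ ,\qquad
\E_n|\Theta_n|^4\lesssim l^{2\kappa}g^{-2}\ .
\label{var}
\end{equation}
The single step $n=0$ is negligible. We recall that $\E_n\Theta_n^2=0$.
Eq.~(\ref{var}) provides the convergence of the conditional variances
and the Lindeberg condition. The martingale invariance
principle~\cite{mar} then shows that $\sum_{n<x\sigma}\Theta_n$
converges, as a process in $x$, to $(B_1(x)+iB_2(x))/\sqrt2$. Here $B_1$
and $B_2$ are independent Brownian motions.

We expand
\[
\ln\frac{I_n}{I_0}=\sum_{k<n}
\big[2\re\Theta_k-2(\re\Theta_k)^2+O(|\Theta_k|^3)\big]\ .
\]
Let $n\gtrsim\sigma$. By Eq.~(\ref{var}), the first sum has variance
$O(n/\sigma)$. In probability, the second is $-(n/\sigma)(1+o(1))$ and
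the third is $o(n/\sigma)$. Thus $I_n/I_0$ at $n=x\sigma$ converges to
$y(x)=\exp(\sqrt2B_1(x)-x)$. The discrete stochastic integral
$\re m_n=-2\sum_{k<n}(I_k/I_0)\im\Theta_k$ converges jointly to
$-\sqrt2\int y\,{\rm d}B_2$, because its integrator is a martingale of
bounded variance~\cite{mar}. In other words, $i+m_n$ converges to
Brownian motion on the hyperbolic upper half--plane, started at $i$ and
generated by the Laplace--Beltrami operator.

By Eq.~(\ref{mrec}), $C=2/(1+t)$, where $t$ is the hyperbolic cosine of
the distance from $i$. This function is bounded, so its average
converges. Mehler's formula reads
\[
\frac2{1+t}=\int_0^\infty\frac{2\pi k\tanh\pi k}{\cosh\pi k}\,
P_{-1/2+ik}(t)\,{\rm d}k\ .
\]
The Legendre function is an eigenfunction of the generator with
eigenvalue $-(k^2+\frac14)$. This gives our second result.

\medskip\noindent\textbf{Result II.} \emph{For the model of
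Section~\ref{mod} in the restricted space, let $\sigma$ be given by
Eq.~(\ref{main}), and let $n\le K-1$. If $n/\sigma\to x$, then
$\ln(I_n/I_0)$ converges in distribution to a Gaussian with mean $-x$
and variance $2x$, and}
\begin{equation}
\E\,C(n)\to\int_0^\infty\frac{2\pi k\tanh\pi k}{\cosh\pi k}\,
e^{-(k^2+1/4)x}\,{\rm d}k\ .
\label{res2}
\end{equation}
\emph{If $n/\sigma\to\infty$, then $(\sigma/n)\ln(I_n/I_0)\to-1$ in
probability.}
\medskip

For large $x$ the integral in Eq.~(\ref{res2}) behaves as
$\frac12\pi^{5/2}x^{-3/2}e^{-x/4}$. The average thus decays on the
length $\zeta=4\sigma$, and a typical sample on the length $\sigma$. The
limiting law is the one found by Mirlin and by Fyodorov from the sigma
model for a single electron~\cite{mf}. What is new here is its proof for
the interacting pair, and the value of $\sigma$.

\section{Discussion and Summary}
\label{dis}

Result~I proves the Shepelyansky--Imry enhancement for this wire without
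any truncation of Hilbert space. Comparison with Eq.~(\ref{one}) shows
that the range of the pair exceeds $\zeta_1$ by at least the factor
$l^{-o(1)}\min(l,l^2v^2)$. For $\alpha>1/2$ one electron essentially
stays in its slice, while the pair crosses $l^{2-2\alpha-o(1)}$ slices.
For $\alpha\le1/2$ the range is at least $l^{-o(1)}\zeta_1^2/v^2$.

The effect is not produced by the contact. To see this, let $c$ denote
suitable constants; the bounds that follow hold with probability tending
to one. By the energy shift used in Section~\ref{low}, $E$ is at least
$l^{-c}$ away from the spectrum of $H_0+H_1$ and from that of its
restriction to the split boxes. Eliminating the split boxes gives
$P_{\ge0}G_0P_{\ge0}=(Y-iu)^{-1}$ with $Y$ Hermitean and $\|Y\|\le l^c$.
Hence $I_0\ge l^{-c}$. The resolvent identity gives
\[
\|P_{\ge n}G_n\mu\|\le(2+\max_a\|X_a\|)\,\|P_{\ge n}(H-E)^{-1}\mu\|\ ,
\]
and $\|X_a\|\le l^c$. So the Green's function of the closed wire also
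stays above a fixed power of $1/l$ for $n\le l^{2-\kappa}v^2$.
Conversely, if the interaction is switched off and the absorber kept,
then $I_n\le u\|P_{\ge n}(H_0+H_1-E)^{-1}\mu\|^2$. In the full space
$C(n)$ then decays with the one--electron eigenfunctions, up to a power
of $l$.

We compare Result~II with Eq.~(\ref{rw}). The latter states that $\zeta$
is proportional to $\rho_0\rho_1$. Here
$\rho_0=\int\rho(\varepsilon)\nu(\varepsilon){\rm d}\varepsilon+o(1)$ is
the arithmetic mean of $\nu$. If $\nu$ is constant, Eq.~(\ref{main})
does reduce to $\zeta=8\pi^2l^2v^2\rho_0\rho_1$. This is the case for
$u\to\infty$, where $\nu=(\pi u)^{-1}(1+O(u^{-2}))$. In general,
however, the pair advances through split states with orbital energies
$\varepsilon$ and $E-\varepsilon$. Such a state has the two partial
widths $2\pi v^2\nu(\varepsilon)$ and $2\pi v^2\nu(E-\varepsilon)$, and
the smaller one limits the transport.

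The difference can be large. For a charging energy, $w=U$ times the unit
matrix, Eq.~(\ref{z}) becomes
\[
\nu(\varepsilon)\to\frac1\pi\int
\frac{u\,\rho(\varepsilon')\,{\rm d}\varepsilon'}
{(\varepsilon+\varepsilon'+U-E)^2+u^2}\ .
\]
Take $E=0$, and let $u\to0$ after $l\to\infty$. For $U=0$ we find
$\sigma/g\to2\pi^2\int\rho^3=3/2$. For $2\le|U|<4$ the limits of
$\nu(\varepsilon)$ and $\nu(-\varepsilon)$ are never both positive, so
that $\sigma/g\to0$. The product $\rho_0\rho_1$ stays positive. For
interactions of the form~(\ref{inter}), Eq.~(\ref{rw}) can therefore
overestimate the ratio of localization lengths by an arbitrarily large
factor.

Our results have three limitations. First, they require $u>0$, whereas
Ref.~\cite{rw} has no random part in the interaction. Some such
assumption is needed if $w$ is to be arbitrary, since $w=u=0$ describes
free electrons. Second, $v$ must vanish as a power of $l$, however
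small, and the length of the wire may grow only as a power of $l$,
however large. Third, in the full space we have proved only a lower
bound. We do not claim that Eq.~(\ref{main}) holds there.

\section{Appendix 1: The moments of $\Theta$}

Let $V$ be Haar distributed on $U(N)$, let $r$ be a contraction with
$T=\tr(1-r^\dagger r)$, and let $\Theta=\langle y|(V-r)^{-1}|x\rangle$
with unit vectors $x,y$. For a matrix $\Omega$ put
$L(\Omega)=\E\ln|\det(V-\Omega)|^2$. By Jensen's formula,
$L(\Omega)=\int_1^\infty{\cal N}(t)\,{\rm d}t/t$, where ${\cal N}(t)$ is
the mean number of eigenvalues of $V\Omega$ with squared modulus above
$t$. Thus $L$ vanishes on contractions.

Suppose that $R=\Omega^\dagger\Omega$ has eigenvalues
$R_1>1\ge R_2\ge\dots\ge R_N$. With $b=1/(R_1-1)$ and $c_k=1-R_k$, we
claim that
\begin{equation}
L(\Omega)=\int_0^1\frac{{\rm d}s}{s+b}\,
\prod_{k\ge2}\frac{1-sc_k}{1+bc_k}\ .
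\label{L}
\end{equation}
An equivalent integral occurs in the supersymmetric theory of chaotic
scattering~\cite{mf}, and the eigenvalue density of $V\Omega$ is
known~\cite{fk}. For completeness we give a derivation, which starts
from the dimensional reduction used in Ref.~\cite{fk}. By continuity we
may take $\Omega$ invertible.

For a unit vector $\chi$ put $q=\langle\chi|R|\chi\rangle$. The vector
$V\Omega\chi$ is uniform on the sphere of radius $\sqrt q$. Given
$V\Omega\chi=\lambda\chi$, the compression of $V\Omega$ to $\chi^\perp$
is $V'\sqrt{R'}$, with $V'$ Haar distributed and
$R'=R-R\chi\chi^\dagger R/q$. The Jacobian of the eigenvalue equation is
$|\det(\lambda-V'\sqrt{R'})|^2$. The Kac--Rice formula gives
\[
{\cal N}(t)=\E\big[1_{q>t}\;q^{1-N}|\det(\sqrt q-V'\sqrt{R'})|^2\big]
\]
with $\chi$ uniform. Expansion in minors and Schur orthogonality yield
\[
\E_{V'}\,q^{1-N}|\det(\sqrt q-V'\sqrt{R'})|^2
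=Nq\int_0^\infty\frac{\det(\tau+R')}{(\tau+q)^{N+1}}\,{\rm d}\tau\ .
\]
Here $q\det(\tau+R')=\det(\tau+R)\langle\chi|R(\tau+R)^{-1}|\chi\rangle$.
We represent $\chi$ as the direction of a complex Gaussian vector with
covariance $(\tau+R)^{-1}$. With independent standard exponential
variables $e_k$ this gives
\[
{\cal N}(t)=\int_0^\infty{\rm d}\tau\;\E\Big[
1\Big\{\sum_ke_k\frac{R_k-t}{\tau+R_k}>0\Big\}
\sum_k\frac{e_kR_k}{(\tau+R_k)^2}\Big]\ .
\]
For $1<t<R_1$ only $e_1$ has a positive coefficient in the indicator,
and we integrate over it first. Put
\[
p_k=\frac{(R_1-t)(\tau+R_k)}{(\tau+t)(R_1-R_k)}\ ,\quad
W=\prod_{k\ge2}p_k\ ,\quad
\beta=\frac{\tau(R_1-t)}{(\tau+t)(\tau+R_1)}\ .
\]
The expectation equals
\[
W\Big[\frac{R_1\big(1+\sum_{k\ge2}(1-p_k)\big)}{(\tau+R_1)^2}
+\sum_{k\ge2}\frac{p_kR_k}{(\tau+R_k)^2}\Big]
=\frac{NtW}{(\tau+t)^2}-\partial_\tau(\beta W)\ .
\]
The last term integrates to zero, and
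$NtW/(\tau+t)^2=-t\,\partial_t(\beta W/\tau)$. Hence $L$ is the integral
of $\beta W/\tau$ over $\tau$ at $t=1$. With $s=1/(1+\tau)$ this is
Eq.~(\ref{L}).

We apply Eq.~(\ref{L}) to $\Omega=r+\omega xy^\dagger$. Since
$\det(V-\Omega)=(1-\omega\Theta)\det(V-r)$, the average of $L(\Omega)$
over the phase of $\omega$, at $|\omega|^2=T\xi$, is
$\Psi(\xi)=\E\ln^+(\xi T|\Theta|^2)$. Consequently,
\begin{equation}
T^p\,\E|\Theta|^{2p}=p^2\int_0^\infty\Psi(\xi)\,\xi^{-p-1}\,{\rm d}\xi\ .
\label{mel}
\end{equation}
By interlacing, $\Omega$ has at most one singular value above one, and
in that case $|\sum_{k\ge2}c_k-T|\le1$. Moreover,
$|\sqrt{R_1}-|\omega||\le1$. For fixed $\xi$ and $T\to\infty$ we thus
have $Tb\to1/\xi$, and Eq.~(\ref{L}) gives
$\Psi(\xi)\to\int_{1/\xi}^\infty e^{-s}{\rm d}s/s$. Inserted into
Eq.~(\ref{mel}), this limit yields $p!$.

To justify the interchange of limit and integral we use
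$1+bc_k\ge(1+b)^{c_k}$ and $1-sc_k\le e^{-sc_k}$. They imply
\[
L\le(1+b)^{1-T}\ln\Big(1+\frac1{b(T-1)}\Big)\ ,\qquad
b\ge\frac1{|\omega|^2+2|\omega|}\ .
\]
For $|\omega|\ge1$ this gives the integrable majorant
$\Psi\le e^{-1/(8\xi)}\ln(1+6\xi)$. For $|\omega|\le1$ it gives
$\Psi\lesssim|\omega|^{2p+2}(3/4)^T$, whose contribution to
Eq.~(\ref{mel}) tends to zero. All bounds depend on $N,r,x,y$ only
through $T$.

Finally, under $V\to V/\omega$ the quantity $\Theta$ is rational in
$\omega$, regular in the unit disk, and zero at the origin. Its finite
moments almost surely exclude poles on the unit circle. Hence
$\E\Theta=\E\Theta^2=0$. This completes the proof of Eq.~(\ref{mom}).

\section{Appendix 2: Proof of Eq.~(\ref{self})}

We fix $h_a$ and the eigenvalues of $h_{a\pm1}$. The entries of $D^2$
are at most $\Lambda_1=v^{-2}$. By Eq.~(\ref{count}), their sums over
one index are at most some $\Lambda_2\prec l+v^{-2}$. It suffices to
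bound the norms in Eq.~(\ref{self}), in the sense of $\prec$, by
\begin{equation}
(\Lambda_1\Lambda_2/l)^{1/2}+\Lambda_2/l+\Lambda_1l^{-2/3}\ .
\label{goal}
\end{equation}
Let $Y$ be the matrix of $Y_a$ in the eigenbasis of $h_a$ in both
factors. In the basis of the box $(a\,a{+}1)$, $Y_a$ becomes
$(1\otimes O)^\dagger Y(1\otimes O)$ with $O$ Haar distributed. Its mean
is $Q\otimes1$, where $Q=l^{-1}\tr_2Y$ is a partial trace. Since
$JF=-J$, exchanging the two factors changes only a sign. Thus $Y_{a+1}$
is treated in the same way. The off--diagonal blocks have the form
$\pm(1\otimes O)^\dagger Y(1\otimes O')$ with independent $O,O'$, and
have mean zero.

We first bound the fluctuations due to $O$ and $O'$. A complex Gaussian
matrix with entries of variance $1/l$ can be written as
$\Gamma=O|\Gamma|$ with independent factors. By unitary invariance, the
map $X\mapsto\E\,|\Gamma|X|\Gamma|$ fixes the identity and multiplies
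traceless matrices by $(\E(\tr|\Gamma|)^2-1)/(l^2-1)\to(8/3\pi)^2$.
Likewise, $\E|\Gamma|$ is a scalar tending to $8/3\pi$. By Jensen's
inequality, the moments of the norm of the fluctuation are bounded, up
to constants, by those with $O,O'$ replaced by Gaussian matrices.
Gaussian decoupling allows us to take these two matrices independent in
all cases~\cite{nck}.

We are left with $\sum_{st}\gamma_s\gamma'_tA_{st}$, with independent
standard Gaussian variables, $s=(j,k)$, $t=(j',k')$, and
\[
A_{st}=l^{-1}\,(d_kY_{jj'}d'_{k'})\otimes|k\rangle\langle k'|\ .
\]
Here $Y_{jj'}$ are the blocks of $Y$ with respect to the second factor,
$d_k={\rm diag}_i(D_{ik})$ is formed from the left weight, and $d'_{k'}$
from the right weight $D'$. The iterated noncommutative Khintchine
inequality~\cite{nck} bounds every fixed $L^p$ norm of
$\|\sum\gamma_s\gamma'_tA_{st}\|$ by $O(\ln l)$ times the largest of the
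following four norms.

The first is that of the block matrix $(A_{st})$ with row index $s$. It
equals $l^{-1}Y$ between two maps of squared norm
$\max_i\sum_kD_{ik}^2$ and $\max_i\sum_kD_{ik}'^2$, so it is
$\lesssim\Lambda_2/l$. The second is that of the block matrix with row
index $t$. This is a direct sum over $(k,k')$ of matrices whose $(i,i')$
block is a transposed block of $Y$ times $D_{ik}D'_{i'k'}/l$. Its norm
is again $\lesssim\Lambda_2/l$. The third is
$\|\sum A_{st}A_{st}^\dagger\|^{1/2}$. Since
$\sum_{k'}d_{k'}'^2\le\Lambda_2$ and
$\sum_{jj'}Y_{jj'}Y_{jj'}^\dagger\le l\|Y\|^2$, it is
$\lesssim(\Lambda_1\Lambda_2/l)^{1/2}$. The fourth,
$\|\sum A_{st}^\dagger A_{st}\|^{1/2}$, obeys the same bound. All four
are within the expression~(\ref{goal}).

It remains to bound $\|d_k(Q-z^-)d_k\|$ for each $k$. We now fix only
the eigenvalues of $h_a$. Its eigenvector matrix enters $Q$ through the
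rotation of $w$, so $Q$ is a Lipschitz function of that matrix with
constant $\lesssim\|w\|/u^2$. Lipschitz functions on $U(l)$ have
Gaussian tails on the scale $l^{-1/2}$~\cite{rmt}. A union bound over
nets of unit vectors shows that a given $m\times m'$ block of $Q-\E Q$
has norm $\prec((m+m')/l)^{1/2}$. We group the indices $i$ by the dyadic
size $\Delta$ of $|\delta_{ik}|+v^2$. Each group has
$m\lesssim\Delta\Lambda_2$ elements and weight about $\Delta^{-1/2}$.
Hence $\|d_k(Q-\E Q)d_k\|\prec(\Lambda_1\Lambda_2/l)^{1/2}$.

Finally, $\E Q$ is diagonal, because the phases of the eigenvectors
$\phi_i$ of $h_a$ are uniform. Its entries are
$l^{-1}\E\tr(n_{\phi_i}Z_a)$. This is the expression~(\ref{z}) at
$\varepsilon=\varepsilon^a_i$, except that the other $l-1$ eigenvalues
are those of $h_a$. Both sets of eigenvalues lie within
$\prec l^{-2/3}$ of the quantiles of $\rho$, and $Z[h]$ is Lipschitz in
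$h$. Therefore $\|\E Q-z^-\|\prec l^{-2/3}$, which accounts for the last
term of the expression~(\ref{goal}). This proves Eq.~(\ref{self}).

\begin{thebibliography}{99}

\bibitem{dor} O. N. Dorokhov, Sov. Phys. JETP {\bf 71} (1990) 360.

\bibitem{she} D. L. Shepelyansky, Phys. Rev. Lett. {\bf 73} (1994) 2607.

\bibitem{imr} Y. Imry, Europhys. Lett. {\bf 30} (1995) 405.

\bibitem{fmp} K. Frahm, A. M\"uller--Groeling and J.--L. Pichard, Phys.
Rev. Lett. {\bf 76} (1996) 1509; arXiv:cond-mat/9702097.

\bibitem{num} R. A. R\"omer and M. Schreiber, Phys. Rev. Lett. {\bf 78}
(1997) 515; D. O. Krimer, R. Khomeriki and S. Flach, arXiv:1105.2637;
K. M. Frahm, arXiv:1602.08257.

\bibitem{rig} V. Chulaevsky and Y. Suhov, Math. Phys. Anal. Geom.
{\bf 12} (2009) 117; M. Aizenman and S. Warzel, Commun. Math. Phys.
{\bf 290} (2009) 903.

\bibitem{rw} J. Richert and H. A. Weidenm\"uller,
arXiv:cond-mat/0212210; arXiv:cond-mat/0206520.

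\bibitem{psss} R. Peled, J. Schenker, M. Shamis and S. Sodin, Int. Math.
Res. Not. (2019) 1030.

\bibitem{tyy} S. K. Truong, F. Yang and J. Yin, {\it On the localization
length of finite--volume random block Schr\"odinger operators}, preprint
(2025).

\bibitem{yin} J. Yin, arXiv:2611.09776, Theorem ``Localization length''.

\bibitem{llo} P. Lloyd, J. Phys. C {\bf 2} (1969) 1717; P. W. Brouwer,
Phys. Rev. B {\bf 51} (1995) 16878.

\bibitem{sab} C. Sabot and X. Zeng, J. Amer. Math. Soc. {\bf 32} (2019)
311; C. Sabot, arXiv:2611.27863.

\bibitem{rmt} G. W. Anderson, A. Guionnet and O. Zeitouni, {\it An
Introduction to Random Matrices} (Cambridge, 2010); L. Pastur and
M. Shcherbina, {\it Eigenvalue Distribution of Large Random Matrices}
(AMS, 2011); L. Erd\H{o}s, H.--T. Yau and J. Yin, Adv. Math. {\bf 229}
(2012) 1435; E. Meckes, {\it The Random Matrix Theory of the Classical
Compact Groups} (Cambridge, 2019).

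\bibitem{mar} S. N. Ethier and T. G. Kurtz, {\it Markov Processes}
(Wiley, 1986), Chapter 7; T. G. Kurtz and P. Protter, Ann. Probab.
{\bf 19} (1991) 1035.

\bibitem{mf} A. D. Mirlin, Phys. Rev. B {\bf 53} (1996) 1186;
Y. V. Fyodorov, arXiv:cond-mat/0304671.

\bibitem{fk} Y. V. Fyodorov and B. A. Khoruzhenko,
arXiv:math-ph/0602032; Y. Wei and Y. V. Fyodorov, arXiv:0809.2726.

\bibitem{nck} U. Haagerup and G. Pisier, Duke Math. J. {\bf 71} (1993)
889; A. S. Bandeira, K. Lucca, P. Nizi\'c--Nikolac and R. van Handel,
arXiv:2412.18468; V. H. de la Pe\~na and E. Gin\'e, {\it Decoupling}
(Springer, 1999).

\end{thebibliography}

\end{document}
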